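\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\title{Strategic Two-Facility Location with $p$-Norm Social Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two facilities are to be placed in a normed space, using locations reported by $n$ strategic agents. For the sum of distances, a randomized strategyproof mechanism with a constant approximation ratio has been known since 2010. For the $p$-norm of the distances with $1<p<\infty$, the known ratios grow polynomially with $n$, even on the line.

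We give a mechanism that is strategyproof in expectation and removes this polynomial loss in every normed space.
\begin{itemize}
\item For every finite $p$, its ratio is $2^{O(p)}$, independently of the number of agents, the dimension and the underlying norm. This includes the $2$-means objective.
\item For every monotone symmetric norm objective, including the maximum cost, its ratio is $2^{O(\sqrt{\log n})}$.
\item The mechanism sometimes places a facility beyond the agent it serves. Some use of unreported locations is necessary: in $\ell_q(\R^n)$, strategyproof mechanisms that open facilities only at reported locations have ratio $\Omega(n^{1-1/p})$, and this is tight.
\end{itemize}
\end{abstract}

\section{Introduction}

In strategic facility location, agents report where they are, a mechanism opens facilities, and each agent travels to the nearest one. The mechanism cannot charge money, yet no agent should profit from a false report. Since \citet{PT13}, the central question has been how well such a \emph{strategyproof} mechanism can approximate the optimal social cost.

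The answer may depend on how the individual costs are aggregated. For a single facility, it depends on this very little. \citet{Has26}, building on \citet{GJ25}, shows that the coordinate-wise median is a $3$-approximation in every $\ell_q(\R^d)$ for every monotone symmetric norm of the costs. In particular, every $p$-norm objective admits a dimension-independent guarantee.

A second facility changes the problem, because the mechanism must now decide which group of agents deserves it. Deterministic mechanisms already have ratio $\Omega(n)$ for the sum of distances on the line \citep{LSWZ10}. For randomized mechanisms, the picture is as follows.

\paragraph{The utilitarian objective ($p=1$).}
The Proportional mechanism of \citet{LSWZ10} opens one facility at a random agent. It opens the other at an agent drawn with probability proportional to her distance from the first. It is a strategyproof $4$-approximation in every metric space. \citet{MP26} recently improved the constant to $11/3$ in Ptolemaic spaces, which include Euclidean spaces.

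\paragraph{The egalitarian objective ($p=\infty$).}
Constant ratios are known on the line \citep{PT13,FT16}. These mechanisms cover the reports by intervals and use the order of the line throughout. In general normed spaces, we know of no guarantee better than $O(n)$.

\paragraph{Intermediate objectives ($1<p<\infty$).}
Comparing norms gives a ratio of $O(n^{1-1/p})$ from the first line of work and, on the line, $O(n^{1/p})$ from the second. We know of nothing better. For $p=2$, both bounds are $O(\sqrt n)$.

\medskip
The obstacle is easy to describe. To approximate the $p$-norm, one wants to draw the second facility with probability proportional to the $p$-th power of the distance, as in $k$-means++ \citep{AV07}. An agent who exaggerates her distance by a factor $1+\epsilon$ then loses an $\epsilon$ fraction of the facility's value, but becomes about $1+p\epsilon$ times as likely to receive it. The two effects balance at $p=1$, and the lie is profitable for every larger $p$. It is therefore natural to ask whether the utilitarian objective is exceptional, or whether the single-facility guarantees for all $p$-norms have a two-facility counterpart.

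\subsection{Our Contributions}

\paragraph{A constant ratio for every finite $p$.}
Our main result shows that they do.

\begin{theorem}\label{thm:p}
For every real normed space and every $p\in[1,\infty)$, there is a two-facility mechanism $\M$ that is strategyproof in expectation and satisfies, for every $n$ and every profile $x$,
\[
\bigl(\E\,[\SC_p(\M(x),x)^p]\bigr)^{1/p}\le 2400\,p\,32^{p}\cdot\OPT_p(x).
\]
In particular, its approximation ratio for the $p$-norm social cost is $2^{O(p)}$.
\end{theorem}

The bound on the $p$-th moment means that the theorem also covers sums of $p$-th powers, such as the $2$-means objective. The mechanism is anonymous, and it needs only one sort and $n$ distance evaluations.

The mechanism runs an auction for the second facility. The winner pays in the only currency available: her facility is pushed outward and is opened with reduced probability. Her price is set by the other agents, so she cannot lower it. Three difficulties remain, none of which arises in an auction for a private good.

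First, agents who share the winner's facility would like to lower her price. We let an agent affect the winner's service only from a very different scale, where that service is worth little to her. Second, an agent located beyond the winner might like to \emph{raise} the price, so that the facility is pushed toward her. We design the payment so that a higher price weakly hurts every point of the space. Third, a distant agent still has a small incentive to hide. We show that hiding costs her more, in expectation, through the auctions that she would have won.

\paragraph{Monotone symmetric norms.}
The incentive proof uses only one tail property of the mechanism's random weights. Adapting the weights to the objective gives a subpolynomial guarantee for a much larger class.

\begin{theorem}\label{thm:sym}
For every real normed space, every $n\ge2$ and every monotone symmetric norm $\phi$ on $\R^n$, there is a two-facility mechanism that is strategyproof in expectation and has ratio $\alpha_\phi\le2^{O(\sqrt{\log n})}$. The implied constant is absolute.
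\end{theorem}

\paragraph{Unreported locations are necessary.}
Call a mechanism \emph{hosted} if it always opens its facilities at reported locations. The utilitarian mechanisms of \citet{LSWZ10} and \citet{MP26} are hosted. No mechanism of this kind gives a dimension-independent constant ratio for any $p>1$.

\begin{theorem}\label{thm:lower}
Let $p,q\in[1,\infty]$, $k\ge2$ and $n\ge2k$. In $\ell_q(\R^n)$, every hosted $k$-facility mechanism for $n$ agents that is strategyproof in expectation has ratio $\alpha_p\ge n^{1-1/p}/(4k)$.
\end{theorem}

For $k=2$, the Proportional mechanism matches this up to a constant factor. Thus, for each fixed $1<p<\infty$, the freedom to use unreported locations lowers the optimal dimension-independent ratio from $\Theta(n^{1-1/p})$ to $\Theta(1)$.

Our constants are large and have not been optimized. We do not obtain a constant ratio for $p=\infty$, and our upper bounds do not cover three or more facilities.

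\subsection{Related Work}

\paragraph{One facility.}
The study of $p$-norm objectives on the line is due to \citet{FSY17}. \citet{GH23} considered the plane, where the exact ratio of the coordinate-wise median was found by \citet{Has26} and \citet{CLW26}. For the utilitarian objective in Euclidean spaces, \citet{Jia26a} proves that this rule is optimal among deterministic mechanisms as the population grows. \citet{Bar26} shows that randomization improves on it in the plane.

\paragraph{Several facilities.}
\citet{FT14} characterize the deterministic two-facility mechanisms with bounded ratio on the line. \citet{AMS26} and \citet{Jia26b} study randomized mechanisms for more than two facilities on the line under the utilitarian objective. Another approach lets the mechanism force agents to use particular facilities \citep{FT10}. In our model, every agent remains free to use the nearer facility.

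\paragraph{Techniques.}
The random first facility comes from \citet{LSWZ10}, and our approximation analysis follows the outline of theirs and that of \citet{AV07}. Displacing facilities to create incentives appears on the line in \citet{PT13} and \citet{FT16}. Estimating a norm by a maximum of randomly scaled entries is a standard sketching idea \citep{AKO11}. Our rule for replacing a leader resembles those used in buyback problems \citep{BHK09}. Outweighing a small gain from lying by a strict loss in another random event is in the spirit of \citet{NST12}.

\section{Preliminaries}

\subsection{Notation and Terminology}

Let $(X,\|\cdot\|)$ be a real normed space and let $x=(x_1,\dots,x_n)\in X^n$ be a profile. A mechanism $\M$ maps each profile to a random pair $F$ of facilities, which may coincide. The cost of an agent at $x_i$ is $d(x_i,F)=\min_{y\in F}\|x_i-y\|$.

\begin{definition}
A mechanism $\M$ is \emph{strategyproof in expectation} if, for all profiles $x$, agents $i$ and reports $x_i'$,
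\[
\E\,d(x_i,\M(x))\le\E\,d(x_i,\M(x_i',x_{-i})).
\]
\end{definition}

\paragraph{Approximation Ratio.}
Let $\phi$ be a norm on $\R^n$ that is symmetric in the coordinates and monotone in their absolute values. Put
\[
\SC_\phi(F,x)=\phi\bigl(d(x_1,F),\dots,d(x_n,F)\bigr),\qquad \OPT_\phi(x)=\inf_F\SC_\phi(F,x).
\]
The ratio $\alpha_\phi(\M)$ is the least $\alpha$ such that $\E\,\SC_\phi(\M(x),x)\le\alpha\,\OPT_\phi(x)$ for all $x$. We use the subscript $p$ when $\phi$ is the $p$-norm.

For $\delta\in\R^n_{\ge0}$ and $S\subseteq[n]$, let $\delta_S$ agree with $\delta$ on $S$ and vanish elsewhere. Let $\Phi(m)$ be the $\phi$-norm of a vector with $m$ ones and $n-m$ zeros. The function $\Phi$ is nondecreasing. Averaging $\delta_S$ over the permutations of $S$ gives the first inequality below, and taking $\delta$ to be an indicator vector gives the second:
\begin{equation}\label{eq:Phi}
\Phi(|S|)\cdot\frac1{|S|}\sum_{i\in S}\delta_i\le\phi(\delta_S),
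\qquad
\Phi(m')\ge\frac{m'}{m}\,\Phi(m)\quad(m'\le m).
\end{equation}

\subsection{Benefits}

Once the first facility has been placed, we translate it to the origin. A second facility at $y$ then lowers the cost of an agent at $x\in X$ by the \emph{benefit}
\[
B_x(y)=(\|x\|-\|x-y\|)_+ .
\]
We use two properties of this function. By the triangle inequality,
\begin{equation}\label{eq:B1}
B_x(y)\le\min\{\|y\|,\ (2\|x\|-\|y\|)_+\},
\end{equation}
with equality when $y$ is a positive multiple of $x$. Also, $\lambda\mapsto\|x\|-\|x-\lambda y\|$ is concave and vanishes at $0$, so
\begin{equation}\label{eq:B2}
B_x(\lambda y)/\lambda\ \text{ is nonincreasing in }\lambda>0 .
\end{equation}

\section{The Mechanism}

\subsection{Menus and Prices}

A \emph{price} is a number $\theta\ge0$. The menu at price $\theta$ lets an agent name any point $y\ne0$, where a facility is then opened with probability
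\[
f_\theta(y)=\min\{1,\ 2(1-\theta/\|y\|)_+\}.
\]
The agent may also decline. The best expected benefit that this menu offers to an agent at $x$ is
\[
V_x(\theta)=\sup_{y\ne0}f_\theta(y)B_x(y).
\]
For a report $a$ with $\|a\|=r$, define the lottery $L(a,\theta)$ as follows.
\begin{itemize}
\item If $\theta\ge2r$, open nothing.
\item If $r/2<\theta<2r$, let $\rho=\sqrt{2r\theta}$. Open a facility at $\rho a/r$ with probability $2(1-\theta/\rho)$, and otherwise open nothing.
\item If $r>0$ and $\theta\le r/2$, open a facility at $a$.
\end{itemize}
In the last two cases, $L(a,\theta)$ is an item of the menu at price $\theta$, and its point has norm at least $r$. Let $\beta_x(a,\theta)$ be the expected benefit of $L(a,\theta)$ to an agent at $x$.

\begin{lemma}\label{lem:menu}
For all $x,a\in X$, the following statements hold.
\begin{enumerate}
\item For every price $\theta$, we have $\beta_x(a,\theta)\le V_x(\theta)=\beta_x(x,\theta)$.
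\item The function $\theta\mapsto\beta_x(a,\theta)$ is continuous, nonincreasing and at most $\|a\|$. It is constant on $[0,\|a\|/2]$ and zero on $[2\|a\|,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in the first statement holds because $L(a,\theta)$ belongs to the menu. For the equality, let $r=\|x\|$. If $\theta\ge2r$, then every $y$ with $f_\theta(y)>0$ has $B_x(y)=0$ by \eqref{eq:B1}, so both sides vanish. If $r>0$ and $\theta\le r/2$, then $L(x,\theta)$ gives the largest possible benefit $r$.

Now let $r/2<\theta<2r$. Only points with $\rho=\|y\|\in(\theta,2r)$ give a positive value, and for them
\[
f_\theta(y)B_x(y)\le2(1-\theta/\rho)(2r-\rho)=2\bigl(2r+\theta-\rho-2r\theta/\rho\bigr).
\]
The right side is maximized at $\rho=\sqrt{2r\theta}$. This value exceeds $r$ and is below $2\theta$, so $L(x,\theta)$ attains the bound.

For the second statement, we may assume $r=\|a\|>0$. For $\theta\in[r/2,2r]$ and $\rho=\sqrt{2r\theta}$,
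\[
\beta_x(a,\theta)=2\bigl(\sqrt{2r\theta}-\theta\bigr)\cdot\frac{B_x(\rho a/r)}{\rho}.
\]
The first factor decreases from $r$ to $0$ on this interval. The second lies in $[0,1]$ by \eqref{eq:B1} and is nonincreasing by \eqref{eq:B2}. At the two endpoints, the formula agrees with the other two cases in the definition of $L$.
\end{proof}

\subsection{Choosing the Winner}

\begin{definition}
Let $\gamma\ge1$. An atomless distribution on $(0,\infty)$ is \emph{$\gamma$-regular} if a sample $v$ satisfies
\begin{equation}\label{eq:reg}
\Pr[v\ge\lambda t]\ge\lambda^{-\gamma}\Pr[v\ge t]\qquad\text{for all }t>0,\ \lambda\ge1 .
\end{equation}
\end{definition}

The mechanism is specified by a $\gamma$-regular distribution. Throughout, we set
\[
K=8\gamma\,32^{\gamma}.
\]

\begin{enumerate}
\item \emph{Anchor.} Choose an agent uniformly at random and open the first facility at her report. Translate this point to the origin. The remaining steps concern only the other agents.

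\item \emph{Scores.} Each agent $i$ receives an independent \emph{weight} $v_i$ from the distribution. Her \emph{score} is $s_i=v_i\|x_i\|$.

\item \emph{Scan.} Go through the agents in decreasing order of weight, keeping a benchmark $h$ that starts at $0$. If $s_i>2Kh$, then agent $i$ becomes the \emph{leader} and $h$ is set to $s_i$.

\item \emph{Prices.} Let $h_i$ be the benchmark just before $i$ is scanned. Let $M_i^-$ and $M_i^+$ be the largest scores of agents scanned before and after $i$, where an empty maximum is $0$. Toss one fair coin. In the \emph{lenient} outcome, put $A_i=h_i$ for all $i$. In the \emph{strict} outcome, put $A_i=M_i^-$ for all $i$. The price of agent $i$ is
\[
\theta_i=\frac{\max\{4KA_i,\ M_i^+/K\}}{v_i}.
\]

\item \emph{Service.} If $j$ is the final leader, run $L(x_j,\theta_j)$. If there is no leader, or the lottery opens nothing, place the second facility at the origin.
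\end{enumerate}

Call agent $i$ \emph{active} if $\theta_i<2\|x_i\|$.

\begin{lemma}\label{lem:scan}
For both outcomes of the coin, the following statements hold.
\begin{enumerate}
\item The price $\theta_i$ does not depend on the report of agent $i$.
\item The numbers $A_i$ are nondecreasing along the scan, and $h_i\le A_i\le M_i^-\le2Kh_i$.
\item An active agent is the final leader. Hence at most one agent is active, and the expected benefit of the second facility to an agent at $x$ is $\sum_l\beta_x(x_l,\theta_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the definitions. For the second, note that the benchmark never decreases, and it is either $0$ or the score of an agent already scanned. After an agent has been scanned, her score is at most $2K$ times the benchmark, whether or not she became the leader.

If $i$ is active, then $s_i>2KA_i\ge2Kh_i$ and $M_i^+<2Ks_i$. So she becomes the leader and is never replaced. The lottery of an inactive agent opens nothing, which gives the formula.
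\end{proof}

\section{Strategyproofness}

\begin{proposition}\label{prop:sp}
For every $\gamma$-regular distribution, the mechanism is strategyproof in expectation.
\end{proposition}

Fix an agent $i$ and the reports of the other agents. If $i$ is the anchor, then truthful reporting gives her cost $0$. We therefore condition on another agent being the anchor. We also condition on the weights of all agents other than $i$, which are almost surely distinct.

Let $x$ be the true location of $i$ and let $x'$ be an arbitrary report. Write $r=\|x\|$ and $r'=\|x'\|$, and let $v$ be her weight. We may assume $r>0$. We may also assume that some other agent reports a point other than the origin, since otherwise $\theta_i=0$ and truthful reporting again gives cost $0$.

Let $U(x')$ be the expected benefit to $x$ when $i$ reports $x'$, given $v$ and the coin. Her expected cost is $r-U(x')$, so we must show that $\E[U(x')-U(x)]\le0$. By Lemmas~\ref{lem:menu} and~\ref{lem:scan},
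\begin{equation}\label{eq:truth}
U(x)\ge V_x(\theta_i).
\end{equation}

Let $j$ be the final leader when the scan is run \emph{without} agent $i$. Write $s=s_j$ and $r_j=\|x_j\|$. These quantities depend on neither $v$ nor $x'$. Among the agents other than $i$,
\begin{equation}\label{eq:j}
\text{all scores are at most }2Ks,\qquad\text{and all scores before $j$ are less than }s.
\end{equation}
Both facts follow from Lemma~\ref{lem:scan}; the second uses $M_j^-\le2Kh_j<s$ in the scan without $i$. We ignore the null event $v=v_j$.

\subsection{Comparing Reports for a Fixed Weight}

We first show that agent $i$ has nothing to gain from an agent scanned after her.

\begin{lemma}\label{lem:later}
If no agent scanned before $i$ is active when $i$ reports $x'$, then $U(x')\le V_x(\theta_i)$.
\end{lemma}

\begin{proof}
If nobody is active, or $i$ is active, the claim follows from Lemma~\ref{lem:menu}. Suppose that the active agent $l$ is scanned after $i$, so that $v_l<v$. Her lottery opens a point $y$ with $\|y\|\ge\|x_l\|$, with probability $f_{\theta_l}(y)$. We claim that
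\begin{equation}\label{eq:price}
\theta_i\le\max\{\theta_l,\ \|y\|/2\}.
\end{equation}
Since $A_i\le A_l$, we have $4KA_i/v\le\theta_l$. It remains to bound $s_t/(Kv)$ for each agent $t$ scanned after $i$.
\begin{itemize}
\item If $t$ is scanned before $l$, then $s_t\le M_l^-\le2KA_l$. Hence $s_t/(Kv)\le2A_l/v_l\le\theta_l$.
\item If $t=l$, then $s_t/(Kv)\le\|x_l\|/K\le\|y\|/2$.
\item If $t$ is scanned after $l$, then $s_t/(Kv)\le M_l^+/(Kv_l)\le\theta_l$.
\end{itemize}
This proves \eqref{eq:price}. The probability $f_\theta(y)$ is nonincreasing in $\theta$ and equals $1$ for $\theta\le\|y\|/2$. Therefore $f_{\theta_i}(y)\ge f_{\theta_l}(y)$, and $U(x')=f_{\theta_l}(y)B_x(y)\le V_x(\theta_i)$.
\end{proof}

The only remaining way to gain is to lower the price of $j$. For the given outcome of the coin, let $\theta^0$ be the price of $j$ in the absence of $i$. Define
\[
b(t)=\beta_x\bigl(x_j,\max\{\theta^0,t\}\bigr).
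\]
By Lemma~\ref{lem:menu}, the function $b$ is continuous, nonincreasing and at most $r_j$. It is constant on $[0,r_j/2]$ and zero on $[2r_j,\infty)$.

\begin{lemma}\label{lem:pointwise}
If $v<v_j$, then no agent other than $i$ and $j$ is active, whatever $i$ reports. Moreover, for every $v$ and both outcomes of the coin,
\[
U(x')-U(x)\le G:=\one[v<v_j]\left(b\Bigl(\frac{vr'}{Kv_j}\Bigr)-b\Bigl(\frac{vr}{Kv_j}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
Suppose that $v>v_j$. If $i$ never becomes the leader, then the scan is unaffected by her and ends with $j$. If she does, then the final leader is $i$ or an agent after her. In both cases Lemma~\ref{lem:later} applies, and \eqref{eq:truth} gives $U(x')\le U(x)$.

Suppose that $v<v_j$. Then $j$ is the leader when $i$ is reached. By \eqref{eq:j}, no agent other than $i$ can become the leader afterwards. So only $i$ or $j$ can be active. The price of $j$ is $\max\{\theta^0,vr'/(Kv_j)\}$, and therefore
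\[
U(x')=\beta_x(x',\theta_i)+b\Bigl(\frac{vr'}{Kv_j}\Bigr).
\]
The same formula holds for the truthful report. The claim follows from $\beta_x(x',\theta_i)\le\beta_x(x,\theta_i)$.
\end{proof}

If $r'\ge r$, then $G\le0$ because $b$ is nonincreasing. If $r'<r\le Kr_j/2$, then on the event $v<v_j$ both arguments of $b$ are at most $r_j/2$, so $G=0$. We may thus assume from now on that
\begin{equation}\label{eq:hard}
r'<r\qquad\text{and}\qquad r_j<2r/K .
\end{equation}
In this case $G\ge0$. Agent $i$ is much farther from the anchor than $j$, and she understates her distance.

\subsection{Averaging over the Weight}

We compare the gain and the loss from such a report with the same probability,
\[
Q=\Pr\Bigl[v\ge\frac{Ks}{2r}\Bigr].
\]

\begin{lemma}[Gain]\label{lem:gain}
Under \eqref{eq:hard}, we have $\E[G]\le\dfrac{2\gamma}{K}(r-r')\,Q$.
\end{lemma}

\begin{proof}
Fix the coin. The measure $\mu=-db$ has mass at most $r_j$ and is supported on $[r_j/2,2r_j]$. Dropping the indicator from $G$, we obtain
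\[
\E[G]\le\int\Pr\Bigl[\frac{vr'}{Kv_j}<t\le\frac{vr}{Kv_j}\Bigr]\,d\mu(t).
\]
For $t\ge r_j/2$, put $w=tKv_j/r$, which is at least $Ks/(2r)$. The event in the integral is $w\le v<wr/r'$, with no upper restriction if $r'=0$. By \eqref{eq:reg} and Bernoulli's inequality, its probability is at most
\[
\bigl(1-(r'/r)^\gamma\bigr)\Pr[v\ge w]\le\gamma\,(1-r'/r)\,Q .
\]
Thus $\E[G]\le\gamma(r_j/r)(r-r')Q$, and \eqref{eq:hard} gives the claim.
\end{proof}

The next lemma is the reason for the coin. When $i$ comes after $j$, the lenient rule keeps her price low. When she comes before $j$, the strict rule stops her from using a false report to pass the facility to a neighbor.

\begin{lemma}[Loss]\label{lem:loss}
Assume \eqref{eq:hard}. For every $v\ge16Ks/r$, at least one outcome of the coin satisfies
\[
U(x')-U(x)\le-\frac{r-r'}{2}.
\]
\end{lemma}

\begin{proof}
Take the lenient outcome if $v<v_j$ and the strict outcome if $v>v_j$. In the first case $A_i=h_i=s$, and in the second $A_i<s$ by \eqref{eq:j}. In both cases $M_i^+\le2Ks$. Hence
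\[
\theta_i\le4Ks/v\le r/4 .
\]
A truthful report therefore opens a facility at $x$, so $U(x)=r$.

If $r'\ge r/2$, then $\theta_i\le r'/2$ and the report $x'$ opens a facility at $x'$. By \eqref{eq:B1}, $U(x')\le r'$, which suffices.

Now let $r'<r/2$. We claim that only $i$ or $j$ can be active. For $v<v_j$, this is Lemma~\ref{lem:pointwise}. For $v>v_j$ the coin is strict, so an active agent $l\ne i$ has $s_l>2KM_l^-$ and $M_l^+<2Ks_l$. Removing $i$ preserves both inequalities. Hence $l$ is the final leader of the scan without $i$, that is, $l=j$. Lemma~\ref{lem:menu} and \eqref{eq:hard} now give
\[
U(x')\le\max\{r',r_j\}\le\frac r2\le r-\frac{r-r'}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sp}]
Only the case \eqref{eq:hard} remains. By \eqref{eq:reg}, the event $v\ge16Ks/r$ has probability at least $32^{-\gamma}Q$. On this event, the coin takes the outcome of Lemma~\ref{lem:loss} with probability $1/2$. We use Lemma~\ref{lem:loss} there and Lemma~\ref{lem:pointwise} everywhere else. Since $G\ge0$, Lemma~\ref{lem:gain} gives
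\[
\E[U(x')-U(x)]
\le\E[G]-\frac12\cdot32^{-\gamma}Q\cdot\frac{r-r'}{2}
\le(r-r')\,Q\left(\frac{2\gamma}{K}-\frac{32^{-\gamma}}{4}\right)=0 .\qedhere
\]
\end{proof}

\section{Approximation Ratio}

\subsection{A Bound for Every Objective}

Fix a truthful profile and any comparison pair of facilities. Assign each agent to a nearer one of them, which gives two clusters, and let $\delta_i$ be her distance to it. It suffices to bound the mechanism's cost in terms of $\phi(\delta)$.

Condition on the anchor $a$, which lies at the origin. Let $H$ be the cluster of $a$ and let $O$ be the other cluster. Put $m=|O|$, and let $D$ be the norm of the comparison facility of $O$. Write $r_i=\|x_i\|$, let $r=(r_1,\dots,r_n)$, and define
\[
\Lambda=\phi(r_H)+\phi(\delta_O),\qquad T=\Phi(m)D .
\]
We have $r_i\le\delta_i+\delta_a$ on $H$ and $r_i\le\delta_i+D$ on $O$. Hence
\begin{equation}\label{eq:basic}
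\Lambda\le2\phi(\delta)+\Phi(|H|)\,\delta_a,
\qquad
\SC_\phi\le\Lambda+T ,
\end{equation}
where the second bound uses only the first facility. If $T\le6\Lambda$, then $\SC_\phi\le7\Lambda$.

Suppose that $T>6\Lambda$. Call $C=\{i\in O:\delta_i\le D/3\}$ the \emph{core}, and call all other agents \emph{strays}. Let $j$ be the core agent of largest weight, and denote her weight by $W$. Let $S$ be the largest score of a stray, where the anchor's score is $0$. Define the failure event
\[
\mathcal F=\Bigl\{S>\frac{DW}{12K}\Bigr\}.
\]

\begin{lemma}\label{lem:core}
If $T>6\Lambda$, then $|C|>m/2$, the strays satisfy $\phi(r_{[n]\setminus C})\le4\Lambda$, and
\[
\SC_\phi\le\Lambda+\Phi(m)\,\delta_j+T\,\one_{\mathcal F}.
\]
\end{lemma}

\begin{proof}
If $|O\setminus C|\ge m/2$, then \eqref{eq:Phi} gives $\Lambda\ge\Phi(|O\setminus C|)D/3\ge T/6$, a contradiction. Each $i\in O\setminus C$ has $r_i\le D+\delta_i\le4\delta_i$, which proves the bound on the strays.

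On $\mathcal F$, the last claim follows from \eqref{eq:basic}. Suppose that $\mathcal F$ does not occur. Core agents have $r_i\in[2D/3,4D/3]$, so
\[
s_j\ge2DW/3\ge8KS,
\]
and every core score is at most $2s_j$. All agents scanned before $j$ are strays, so $4KA_j\le4KS\le s_j/2$. Also $M_j^+/K\le2s_j/K\le s_j/2$. Thus $\theta_j\le r_j/2$, and the second facility is opened at $x_j$. Each $i\in O$ then has cost at most $\delta_i+\delta_j$, and each $i\in H$ has cost at most $r_i$.
\end{proof}

Note that $j$ is uniformly distributed on $C$, and that $W$ is independent of the weights of the strays.

\subsection{$p$-Norm Social Costs}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Use the weights $v_i=u_i^{-1/p}$, where the $u_i$ are independent and uniform on $(0,1)$. Then $\Pr[v\ge t]=\min\{1,t^{-p}\}$, so the distribution is $p$-regular. By Proposition~\ref{prop:sp}, the mechanism is strategyproof with $K=8p\,32^p$.

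Condition on the anchor and suppose that $T>6\Lambda$. The variable $W^{-p}$ is the minimum of $|C|$ uniform variables, so $\E[W^{-p}]=1/(|C|+1)\le2/m$. By a union bound over the strays, and since $T^p=mD^p$,
\[
\Pr[\mathcal F]\le\sum_{i\notin C}\Bigl(\frac{12Kr_i}{D}\Bigr)^p\,\E[W^{-p}]
\le2\Bigl(\frac{48K\Lambda}{T}\Bigr)^p .
\]
Moreover,
\[
\E[m\,\delta_j^p]=\frac m{|C|}\sum_{i\in C}\delta_i^p\le2\Lambda^p .
\]
Lemma~\ref{lem:core} and Minkowski's inequality give
\[
\bigl(\E[\SC_p^p\mid a]\bigr)^{1/p}\le\Lambda+2\Lambda+96K\Lambda\le100K\Lambda .
\]
The bound $100K\Lambda$ also holds when $T\le6\Lambda$.

Given its cluster $H$, the anchor is uniform in $H$, so $\E[\,|H|\,\delta_a^p\mid H]\le\|\delta\|_p^p$. By \eqref{eq:basic}, $(\E[\Lambda^p])^{1/p}\le3\|\delta\|_p$. We conclude that
\[
\bigl(\E[\SC_p^p]\bigr)^{1/p}\le300K\,\|\delta\|_p=2400\,p\,32^p\,\|\delta\|_p .
\]
Taking the infimum over comparison pairs proves the stated inequality. The bound on the ratio follows from Jensen's inequality.
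\end{proof}

\subsection{Monotone Symmetric Norm Objectives}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\gamma=\lceil\sqrt{\log_2n}\,\rceil$, so that $n^{1/\gamma}\le2^\gamma$. Use the weights $v_i=\omega(u_i)$, where the $u_i$ are independent and uniform on $(0,1)$ and
\[
\omega(u)=\Phi\bigl(\min\{n,\lceil1/u\rceil\}\bigr)\,u^{-1/\gamma}.
\]
The function $\omega$ is strictly decreasing and satisfies $\omega(\lambda^{-\gamma}u)\ge\lambda\,\omega(u)$ for $\lambda\ge1$. Hence the distribution is $\gamma$-regular, and the mechanism is strategyproof. Condition on the anchor and suppose that $T>6\Lambda$.

\paragraph{The scores of the strays.}
We claim that, for every $i\in[n]$,
\begin{equation}\label{eq:omega}
\omega(u)\le2^\gamma\,\Phi(i)\,\max\Bigl\{1,\frac2{iu}\Bigr\}.
\end{equation}
For $u\ge1/n$, this follows from $u^{-1/\gamma}\le2^\gamma$, $\lceil1/u\rceil\le2/u$ and \eqref{eq:Phi}. For $u<1/n$, it follows from $u^{-1/\gamma}\le2^\gamma/(nu)$ and $\Phi(n)\le(n/i)\Phi(i)$.

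By Lemma~\ref{lem:core}, the $i$-th farthest stray is at distance at most $4\Lambda/\Phi(i)$ from the anchor. For $t>2^\gamma$, inequality \eqref{eq:omega} shows that her score exceeds $4\Lambda t$ with probability at most $2^{\gamma+1}/(it)$. Summing over $i$ gives
\[
\Pr[S>y]\le\frac{2^{\gamma+3}(1+\ln n)\,\Lambda}{y}\qquad\text{for all }y>0 .
\]
For $y\le2^{\gamma+2}\Lambda$, this holds because the right side exceeds $1$.

\paragraph{The weight of the core.}
Let $u^*=\min_{i\in C}u_i$ and $N=\min\{n,\lceil1/u^*\rceil\}$. Then $W\ge\Phi(N)$. By \eqref{eq:Phi},
\[
\Phi(|C|)\le\Phi(N)\max\{1,|C|/N\}\le\Phi(N)\,(1+|C|u^*).
\]
Since $\E[u^*]=1/(|C|+1)$, we obtain $\E[1/W]\le2/\Phi(|C|)\le4/\Phi(m)$.

\paragraph{Combining the bounds.}
As $S$ and $W$ are independent,
\[
T\cdot\Pr[\mathcal F]\le\Phi(m)D\cdot2^{\gamma+3}(1+\ln n)\Lambda\cdot\frac{12K}{D}\cdot\frac4{\Phi(m)}
=384\cdot2^\gamma K(1+\ln n)\,\Lambda .
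\]
Also, \eqref{eq:Phi} gives $\E[\Phi(m)\delta_j]\le2\phi(\delta_C)\le2\Lambda$. By Lemma~\ref{lem:core},
\[
\E[\SC_\phi\mid a]\le400\cdot2^\gamma K(1+\ln n)\,\Lambda ,
\]
and this also holds when $T\le6\Lambda$. Finally, \eqref{eq:Phi} and \eqref{eq:basic} give $\E[\Lambda]\le3\phi(\delta)$. The ratio is therefore $O(\gamma\,64^\gamma\log n)=2^{O(\sqrt{\log n})}$.
\end{proof}

\section{A Lower Bound for Hosted Mechanisms}

A hosted mechanism cannot push an agent's facility beyond her report. We show that her chance of being served can then grow only linearly as she moves away from the others.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Place agent $l$ at the standard basis vector $e_l$ for each $l\in[n]$. Some agent $i$ hosts a facility with probability at most $k/n$. Keep the other agents fixed. For $t\ge1$, let $g(t)$ be the probability that a facility is opened at $te_i$ when $i$ reports $te_i$. Thus $g(1)\le k/n$.

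For $s\ge1$, all the other reports are at the same distance $R(s)\ge s$ from $se_i$. An agent at $se_i$ therefore has truthful expected cost $(1-g(s))R(s)$. If she reports $te_i$ with $t>s$, her expected cost is at most $g(t)(t-s)+(1-g(t))R(s)$. Strategyproofness gives
\[
g(s)\ge g(t)\Bigl(1-\frac{t-s}{R(s)}\Bigr)\ge g(t)\Bigl(2-\frac ts\Bigr).
\]
Apply this along the sequence $1,t^{1/N},t^{2/N},\dots,t$ for large $N$. We obtain $g(t)\le g(1)\,(2-t^{1/N})^{-N}$. Letting $N\to\infty$ yields $g(t)\le t\,g(1)$.

Now put agent $i$ at $te_i$ with $t=n/(2k)$. Then $g(t)\le1/2$, so her expected cost, and hence the expected social cost, is at least $t/2=n/(4k)$. Opening facilities at $0$ and $te_i$ gives social cost at most $n^{1/p}$.
\end{proof}

For $k=2$, the bound is tight up to a constant factor, because the Proportional mechanism satisfies
\[
\E\,\SC_p\le\E\,\SC_1\le4\,\OPT_1\le4n^{1-1/p}\,\OPT_p .
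\]

\section{Conclusion}

\subsection{Discussion and Future Directions}

Strategyproof placement of two facilities admits a constant, dimension-independent approximation ratio for every finite $p$-norm objective. The utilitarian objective is exceptional only among mechanisms confined to the reported locations. Several questions remain.

Is there a constant ratio for the maximum cost outside the line? Our exponential dependence on $p$ has a single source. An agent starts to raise the leader's price at a score a constant factor below the one at which she is served in full, and the tail of the weights can fall by $2^{\Theta(p)}$ over that range. We do not know whether this loss is necessary. It would also be worthwhile to find a small constant for $p=2$.

Can the construction handle three or more facilities, or arbitrary metric spaces? Both extensions need a substitute for the second statement of Lemma~\ref{lem:menu}. It relies on \eqref{eq:B2}, which uses the convexity of the distance to a single anchor.

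\end{document}
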